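\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[lemma]{Note}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Dom}{\mathrm{Dom}}
\title{A short proof of Davies' comparison theorem\\
for singular Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Davies associated a Schr\"odinger operator on the half-line with a positive function $\phi$, and proved that the order of growth of its eigenvalues is unchanged when $\phi$ is replaced by any comparable function, however oscillatory. We obtain his theorem, with the same constants, from Fubini's theorem and one comparison of Rayleigh quotients. The same elementary formulae give short proofs of his results on the operator domains and on the wave operators.
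\end{abstract}

\section{Introduction}\label{intro}

A Schr\"odinger operator $H$ with a very rough potential is often easier to describe through a positive solution of $H\phi=0$ than through the potential. Davies \cite{Dav} developed this idea in $L^2=L^2(0,\infty)$. Given a positive function $\phi\in L^2$, he defined $H$ as the inverse of the integral operator $G$ with kernel
\begin{equation}
G(x,y)=\phi(x)\phi(y)\int_0^{\min(x,y)}\frac{\rmd s}{\phi(s)^2}.\label{Gdef}
\end{equation}
His main result \cite[Theorem~19]{Dav} concerns the effect of multiplying $\phi$ by a function with values in $[c^{-1},c]$. Boundedness and compactness of $G$ are both preserved, and in the compact case each eigenvalue changes by a factor of at most $c^4$. We reprove this as Theorem~\ref{main}, and deduce its consequence for $H$ in Corollary~\ref{maincor}.

The original proof constructs a Volterra operator $L$, proves that it is bounded with $G=LL^\ast$, and observes that comparable functions $\phi$ lead to similar operators $L$. The two Green operators are then linked through three auxiliary operators, by using variational estimates twice and the equality of the non-zero spectra of $AB$ and $BA$ twice. We replace all of this by the identity
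\begin{equation}
\frac{\la Gf,f\ra}{\|f\|^2}=
\frac{\int_0^\infty |F|^2\phi^{-2}\,\rmd x}{\int_0^\infty |F'|^2\phi^{-2}\,\rmd x},
\qquad F(x)=\int_x^\infty \phi(y)f(y)\,\rmd y.\label{rayleigh}
\end{equation}
If one changes $\phi$ while holding $F$ fixed, the numerator and the denominator on the right each change by a factor of at most $c^2$. The theorem follows by the max-min principle.

Comparing Rayleigh quotients under a bounded change of weight is an old device; see Dodziuk \cite{Dod} for changes of metric, and Holley and Stroock \cite{HS} for the analogous argument for logarithmic Sobolev inequalities. The right-hand side of \eqref{rayleigh} is also familiar from the theories of strings and of weighted Hardy inequalities. These provide explicit criteria for boundedness and compactness \cite{KK,Muck}, with later developments in \cite{AJPR,EK}, but we need none of them. Our contribution is to apply the comparison directly to $G$, for which every function in $L^2$ is a trial function and no operator or form domains have to be identified.

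The proof of Theorem~\ref{main} depends only on Lemma~\ref{fubini}, and may be read immediately after it. The other sections show that the remaining principal results of \cite{Dav} follow quickly from the same lemma. Section~\ref{sectBC} determines the domain and quadratic form of $H$ for Dirichlet and complex Robin conditions together, without the approximation arguments and integration by parts of \cite{Dav}. A much more general theory of such operators, based on quasi-derivatives or on factorization, is given in \cite{EGNT1,EGNT2}. Section~\ref{sectST} treats the wave operators. There we keep Davies' estimate and only shorten its use; a final note weakens his hypothesis by a different argument. Results in \cite{Dav} are quoted by their numbers in the arXiv version.

\section{Preliminaries}

Let $\cW$ be the space of locally absolutely continuous functions on $[0,\infty)$ whose derivatives lie in $L^2_{\rm loc}[0,\infty)$. It is closed under multiplication, and under division by its positive members. As in \cite{Dav}, our standing assumption is that $\phi\in\cW\cap L^2$ and that $\phi(x)>0$ for all $x\geq 0$. Inner products are linear in the first variable.

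If $f\in L^2$ then $\phi f$ is integrable, so the function $F$ in \eqref{rayleigh} is well defined. It lies in $\cW$ and satisfies
\[
F'=-\phi f,\qquad F(0)=\la f,\phi\ra,\qquad \lim_{x\to\infty}F(x)=0.
\]
We put $(Gf)(x)=\int_0^\infty G(x,y)f(y)\,\rmd y$, and say that $G$ is bounded if this formula defines a bounded operator on $L^2$.

\begin{lemma}\label{fubini}
For every $f\in L^2$ and $x\geq 0$,
\begin{equation}
(Gf)(x)=\phi(x)\int_0^x F\phi^{-2}\,\rmd s.\label{Gf}
\end{equation}
If $G$ is bounded and $F_1,F_2$ correspond to $f_1,f_2\in L^2$, then
\begin{equation}
\la Gf_1,f_2\ra=\int_0^\infty F_1\overline{F_2}\,\phi^{-2}\,\rmd s.\label{Gform}
\end{equation}
In particular $G$ is then self-adjoint, $\la Gf,f\ra>0$ for $f\neq 0$, and \eqref{rayleigh} holds.
\end{lemma}

\begin{proof}
Insert \eqref{Gdef} into each left-hand side and carry out the integration over $s$ last. Fubini's theorem applies, because the integrals of the absolute values are at most $\phi(x)\|\phi\|\,\|f\|\int_0^x\phi^{-2}\,\rmd s$ and $\la G|f_1|,|f_2|\ra$ respectively. The last sentence follows from \eqref{Gform} and $f=-F'/\phi$.
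\end{proof}

\section{Dirichlet and Robin boundary conditions}\label{sectBC}

Put $t(x)=\int_0^x\phi^{-2}\,\rmd s$ and $\psi=\phi t$. Since $\phi^2+\phi^{-2}\geq 2$, we have $t(x)\geq 2x-\|\phi\|^2$, so $t(x)\to\infty$ as $x\to\infty$. For $g\in\cW$ write
\[
w_g=\phi g'-\phi' g=\phi^2(g/\phi)'.
\]
Given $\gamma\in\C$, let $\cD_\gamma$ consist of those $g\in \cW\cap L^2$ for which $w_g\in\cW$, $w_g'/\phi\in L^2$ and
\begin{equation}
g(0)=\gamma\phi(0)w_g(0),\qquad \lim_{x\to\infty}\frac{g(x)}{\psi(x)}=0.\label{BC}
\end{equation}
On this domain we define $H_\gamma g=-w_g'/\phi$. These are the domains specified in \cite{Dav}: the value $\gamma=0$ gives the Dirichlet operator, which we denote by $H$, and the other values give Robin conditions. The following theorem contains \cite[Theorems~14, 16 and 17]{Dav}.

\begin{theorem}\label{domain}
Suppose that $G$ is bounded and put $G_\gamma f=Gf+\gamma\la f,\phi\ra\phi$. Then $H_\gamma$ is a bijection from $\cD_\gamma$ onto $L^2$ with inverse $G_\gamma$. It is closed and densely defined, it is self-adjoint for real $\gamma$, and its essential spectrum is the same for all $\gamma$. Also $\Spec(H)\subseteq[\|G\|^{-1},\infty)$. For all $g_1,g_2\in\cD_\gamma$,
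\begin{equation}
\la H_\gamma g_1,g_2\ra=\int_0^\infty w_{g_1}\overline{w_{g_2}}\,\phi^{-2}\,\rmd x
+\frac{g_1(0)\overline{g_2(0)}}{\gamma\phi(0)^2},\label{Hform}
\end{equation}
the last term being omitted if $\gamma=0$.
\end{theorem}

\begin{proof}
Fix $f\in L^2$. The equation $-w_g'/\phi=f$, with $g,w_g\in\cW$, says that $\phi^2(g/\phi)'=F+b$ for some constant $b$. By \eqref{Gf} its general solution is
\[
g=Gf+a\phi+b\psi,\qquad w_g=F+b,\qquad a,b\in\C.
\]
The quotient $(Gf)(x)/\psi(x)=t(x)^{-1}\int_0^x Ft'\,\rmd s$ tends to $0$, because $F\to 0$ and $t$ increases to $\infty$. Hence $g/\psi\to b$, and \eqref{BC} holds exactly when $b=0$ and $a=\gamma F(0)$. This singles out $g=G_\gamma f$, which does lie in $L^2$. Therefore $H_\gamma$ is a bijection with inverse $G_\gamma$.

Being the inverse of a bounded operator, $H_\gamma$ is closed, and its domain is dense because $G_\gamma^\ast=G_{\overline\gamma}$ is one-one. Self-adjointness and the bound on $\Spec(H)$ follow from $G=G^\ast\geq 0$. The operator $H_\gamma-\lambda=(I-\lambda G_\gamma)H_\gamma$ is Fredholm if and only if $I-\lambda G_\gamma$ is, and this is not affected by the rank one term in $G_\gamma$. So the essential spectrum is independent of $\gamma$.

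Finally, if $g_r=G_\gamma f_r$ then \eqref{Gform} gives
\[
\la H_\gamma g_1,g_2\ra=\la f_1,G_\gamma f_2\ra
=\int_0^\infty F_1\overline{F_2}\,\phi^{-2}\,\rmd x+\overline{\gamma}F_1(0)\overline{F_2(0)}.
\]
This is \eqref{Hform}, since $w_{g_r}=F_r$ and $g_r(0)=\gamma\phi(0)F_r(0)$.
\end{proof}

\section{Spectral asymptotics}\label{sectSA}

We use the max-min principle in the following form; see \cite[Section~4.5]{STDO}. For a bounded self-adjoint operator $A\geq 0$ on $L^2$ put
\[
\mu_n(A)=\sup_{\dim E=n}\ \min_{0\neq f\in E}\frac{\la Af,f\ra}{\|f\|^2},
\]
where $E$ runs over linear subspaces of $L^2$. Then $A$ is compact if and only if $\mu_n(A)\to 0$. In that case the positive numbers among the $\mu_n(A)$ are its positive eigenvalues, listed in decreasing order with multiplicity.

\begin{theorem}[Davies]\label{main}
Let $\phi_1,\phi_2$ satisfy the standing assumption, let $G_1,G_2$ be the operators obtained from them by \eqref{Gdef}, and suppose that
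\[
c^{-1}\leq \phi_2(x)/\phi_1(x)\leq c\quad\mbox{for all }x\geq 0.
\]
If either operator is bounded then so is the other, and the same is true of compactness. In the compact case their eigenvalues, listed in decreasing order with multiplicity, satisfy
\begin{equation}
c^{-4}\mu_n(G_1)\leq\mu_n(G_2)\leq c^4\mu_n(G_1)\quad\mbox{for all }n.\label{compare}
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{Gdef} the two kernels are non-negative and each is at most $c^4$ times the other. This settles boundedness, so suppose that both operators are bounded.

Define the bijection $T$ of $L^2$ by $\phi_2Tf=\phi_1f$. The pairs $(\phi_1,f)$ and $(\phi_2,Tf)$ have the same function $F$, so for $f\neq 0$ the identity \eqref{rayleigh} yields
\[
\frac{\la G_2Tf,Tf\ra}{\|Tf\|^2}
=\frac{\int |F|^2\phi_2^{-2}}{\int |F'|^2\phi_2^{-2}}
\geq\frac{c^{-2}\int |F|^2\phi_1^{-2}}{c^{2}\int |F'|^2\phi_1^{-2}}
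=c^{-4}\,\frac{\la G_1f,f\ra}{\|f\|^2}.
\]
As $T$ preserves the dimensions of subspaces, $\mu_n(G_2)\geq c^{-4}\mu_n(G_1)$. Exchanging the indices gives \eqref{compare}, whether or not the operators are compact. In particular, if one of the two sequences tends to $0$ then so does the other, which settles compactness.
\end{proof}

The next statement is \cite[Corollary~20]{Dav}, with explicit constants. Like the original, it relies on Weyl's classical criterion for the comparison operator \cite{Weyl,Weid}: if $V\in L^1_{\rm loc}[0,\infty)$ is real and $V(x)\to+\infty$ as $x\to\infty$, then $g\mapsto -g''+Vg$, on its maximal domain in $L^2$ subject to $g(0)=0$, is self-adjoint with compact resolvent. The existence of $\sigma''$ below is understood in the usual sense, that $\sigma'$ is locally absolutely continuous on $[0,\infty)$.

\begin{corollary}\label{maincor}
Suppose that $c_1\rme^{-\sigma}\leq\phi\leq c_2\rme^{-\sigma}$ and $\sigma'\geq a$ on $[0,\infty)$, where $\sigma$ is $C^1$ and $a,c_1,c_2>0$. Suppose also that $\wt V=(\sigma')^2-\sigma''$ tends to $+\infty$ at infinity. Then $G$ is compact and $H$ has no essential spectrum. The eigenvalues $\lambda_n$ of $H$ and $\wt\lambda_n$ of the Dirichlet operator $\wt Hg=-g''+\wt Vg$, listed in increasing order, satisfy
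\[
(c_1/c_2)^2\,\wt\lambda_n\leq\lambda_n\leq (c_2/c_1)^2\,\wt\lambda_n\quad\mbox{for all }n.
\]
\end{corollary}

\begin{proof}
The function $\wt\phi=(c_1c_2)^{1/2}\rme^{-\sigma}$ satisfies the standing assumption. Its Green operator $\wt G$ is bounded by Young's inequality, since
\[
0\leq \wt G(x,y)\leq\int_{-\infty}^{\min(x,y)}\rme^{-a(x-s)-a(y-s)}\,\rmd s
=\frac{\rme^{-a|x-y|}}{2a}.
\]
Apply Theorem~\ref{domain} to $\wt\phi$. If $g\in\Dom(\wt G^{-1})$ then $g(0)=0$, the function $g'=w_g/\wt\phi-\sigma'g$ is locally absolutely continuous, and $-w_g'/\wt\phi=-g''+\wt Vg$. Thus $\wt H$ extends $\wt G^{-1}$. Both are self-adjoint, so they are equal and $\wt G$ is compact. Now use Theorem~\ref{main} with $c=(c_2/c_1)^{1/2}$ and take reciprocals.
\end{proof}

\section{Scattering theory}\label{sectST}

In this section $\phi(x)=\rme^{-cx-\zeta(x)}$, where $c>0$ and $\zeta\in\cW$ is real and bounded. The subscript $0$ now marks the objects associated with $\zeta=0$, so that $H_0g=-g''+c^2g$. Both $H$ and $H_0$ carry the Dirichlet condition.

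Let $\cE$ be the class of integral operators on $L^2$ whose kernels are dominated by $k(x-y)$ for some $k\in L^1(\R)\cap L^2(\R)$. Young's inequality shows that these operators are bounded and that $\cE$ is closed under products; it is also closed under adjoints. If $A,B\in\cE$ and $b\in L^1\cap L^\infty$, then $A|b|^{1/2}$ and $|b|^{1/2}B$ have square integrable kernels. Therefore
\begin{equation}
Ab\mbox{ and }bB\mbox{ are compact, and }AbB\mbox{ is of trace class.}\label{trace}
\end{equation}
The operator $Mf=F/\phi$ lies in $\cE$, because its kernel is $\rme^{-c(y-x)}\rme^{\zeta(x)-\zeta(y)}$ for $y\geq x$ and $0$ otherwise. The kernel of $M^\ast M$ is \eqref{Gdef}, so $G=M^\ast M\in\cE$.

The Kuroda-Birman theorem \cite[Theorem~XI.9]{RS3} states that two self-adjoint operators have complete wave operators if their resolvents differ by a trace class operator at one, and hence every, common regular point. We use it to prove \cite[Theorem~21]{Dav}.

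\begin{theorem}[Davies]\label{scatt}
If $|\zeta|\leq\nu$ for some decreasing function $\nu\in L^1(0,\infty)$, then the wave operators for the pair $H,H_0$ exist and are complete.
\end{theorem}

\begin{proof}
We may assume that $\nu\leq\|\zeta\|_\infty$. For $y\geq x$ we have
\[
|\rme^{\zeta(x)-\zeta(y)}-1|\leq 2\rme^{2\|\zeta\|_\infty}\nu(x),
\]
so $M-M_0=\nu K$ for some $K\in\cE$. Hence $G-G_0=M^\ast\nu K+K^\ast\nu M_0$, which is of trace class by \eqref{trace}.
\end{proof}

\begin{note}
The conclusion remains true if the bounded function $\zeta$ merely lies in $L^1(0,\infty)$. We follow the trace class method for perturbations of a medium, due to Belopolskii and Birman and described in \cite{Yaf}. The relation $M=\rme^{\zeta}M_0\rme^{-\zeta}$ gives $G\rme^{\zeta}=M^\ast\rme^{\zeta}M_0$ and $\rme^{-\zeta}G_0=M^\ast\rme^{-\zeta}M_0$, whence
\[
G-G_0=G(1-\rme^{\zeta})+(\rme^{-\zeta}-1)G_0+M^\ast(\rme^{\zeta}-\rme^{-\zeta})M_0.
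\]
By \eqref{trace}, $G-G_0$ is compact and $G(G-G_0)G_0$ is of trace class.

Pearson's theorem \cite{Pear}, \cite[Theorem~XI.7]{RS3} states that if $J$ is bounded and $HJ-JH_0$ is of trace class, then $\rme^{i\tau H}J\rme^{-i\tau H_0}P_0$ converges strongly as $\tau\to\pm\infty$. Here $P_0$ projects onto the absolutely continuous subspace of $H_0$. It applies to $J=G^2G_0^2$, because $HJ-JH_0=-G(G-G_0)G_0$ on $\Dom(H_0)$. Since $J-G_0^4$ is compact and $\rme^{-i\tau H_0}P_0\to0$ weakly, we may replace $J$ by $G_0^4$ in the limits. This operator has dense range and commutes with $\rme^{-i\tau H_0}P_0$, so the wave operators exist. The same argument with $J^\ast$ shows that they exist with $H$ and $H_0$ exchanged, which is equivalent to completeness.
\end{note}

\end{document}
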